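\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TV}{\textsc{TightViolation}}
\newcommand{\RE}{\textnormal{RE}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HA}{\mathcal{H}_A}
\newcommand{\HB}{\mathcal{H}_B}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{\bfseries Quantum Violation of Tight Bell Inequalities Is Undecidable}
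\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.}
Can we tell from a tight Bell inequality whether quantum mechanics violates it?
For instance, is there a physical principle, or just an algorithm, that picks out
the facets which the local polytope shares with the set of quantum correlations?
For two-party correlation inequalities, and for the almost quantum relaxation,
it is known that every nontrivial facet is violated.

We prove that no such classification exists in general. Deciding whether a tight
Bell inequality has a quantum violation is \RE-complete, already for two parties
with two outcomes. The reduction borrows a technique from the study of minimality
problems. For each question of one party, it builds in optimal classical
strategies that deviate on this question alone. These strategies make the
inequality tight, yet they reveal nothing about the encoded instance.

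Moreover, we show that some tight Bell inequality is violated by a
commuting-operator strategy but by no tensor-product strategy, and that the
dimension needed to violate a tight inequality at all has no computable bound.
\end{quote}

\section{Introduction and Related Work}

Section~\ref{sec:problem} states the problem. Section~\ref{sec:related} reviews
what is known about it and where our tools come from, and
Section~\ref{sec:results} summarizes the results.

\subsection{The Problem}\label{sec:problem}

Two separated players, Alice and Bob, each receive a question from a finite set
and give an answer in $\{\pm1\}$. Their \emph{behavior} is the vector of all
expectations $\ip{A_x}$, $\ip{B_y}$, and $\ip{A_xB_y}$. The behaviors of the
deterministic strategies span a full-dimensional polytope, the \emph{local
polytope}. A \emph{Bell inequality} is a linear inequality valid for this
polytope. It is \emph{tight} if it defines a facet, and a tight inequality is
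\emph{trivial} if it only says that some probability is nonnegative.

A \emph{quantum strategy} consists of finite-dimensional spaces $\HA$ and $\HB$,
a unit vector $\psi\in\HA\otimes\HB$, and Hermitian involutions $A_x$ on $\HA$
and $B_y$ on $\HB$. We write $\ip{Y}=\ip{\psi,Y\psi}$ and omit tensor signs.
Mixed states and nonprojective measurements give no further behaviors.
Infinite-dimensional tensor products give only limits of them~\cite{SW}, and so
they violate no further inequalities. In a \emph{commuting-operator strategy},
all observables act on a single Hilbert space, and we only require that Alice's
commute with Bob's.

The tight inequalities are the ones that are indispensable for describing the
classical behaviors. We would thus like to know which of them can witness quantum
nonlocality. Let \TV\ be the set of all tight Bell inequalities, with rational
coefficients and any numbers of questions, that are violated by some quantum
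strategy. Tightness itself is decidable, so all the difficulty lies in the
violation.

\subsection{Related Concepts}\label{sec:related}

\paragraph{Facets Without Violation.}
Gill~\cite[Problem 26.B]{Gill} asked in 2005 whether every nontrivial tight Bell
inequality has a quantum violation. Almeida et al.~\cite{GYNI} found
counterexamples for three and more parties, which raised the problem of
classifying the facets that are not violated. Fritz et al.~\cite{LO} explained the
known examples by a principle called local orthogonality. Whether principles of
this kind account for all such facets is posed as an open question by Ramanathan
et al.~\cite{RQSMA} and by Ramanathan~\cite{Ram}.

For two parties, the published results all point toward a simple answer.
Escol\`a-Farr\`as, Calsamiglia, and Winter~\cite{ECW} proved that every nontrivial
tight correlation inequality, that is, one without marginal terms, has a quantum
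violation. Ramanathan~\cite{Ram} proved that every nontrivial two-party facet is
violated by almost quantum correlations, which form a low level of the
semidefinite hierarchy of Navascu\'es, Pironio, and Ac\'in~\cite{NPA}.

\paragraph{Undecidability.}
Slofstra~\cite{Slofstra} showed that the existence of a perfect quantum strategy
for a game is undecidable. The theorem $\textnormal{MIP}^*=\RE$ of Ji et
al.~\cite{JNVWY} adds a constant gap, and it is the starting point of our
reduction. These results do not provide tight inequalities, and their
inequalities cannot simply be decomposed into tight ones. An inequality without
violation may well be a sum of facets that are all violated. For example,
$\ip{A_0B_0}+\ip{A_0B_1}\le2$ is the average of two CHSH inequalities.

\paragraph{Built-In Solutions.}
To prove that facets of the traveling salesman polytope are hard to recognize,
Papadimitriou and Wolfe~\cite{PW} used selector variables to transform a formula
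so that the deletion of any one clause makes it satisfiable. Burjons et
al.~\cite{BFHKW} turned this into a general method for hardness proofs. Their
reductions build in an easily computed solution for every local modification of
the output, so that these solutions say nothing about the instance itself. This
is the key idea that we take over. A proof of tightness is a large collection of
optimal classical strategies. We build in such strategies for every local
deviation of Alice, and we hide the hard instance behind a selector that all of
them leave switched off.

\paragraph{Rigidity.}
We also have to stop quantum players from profiting from the built-in strategies.
Forcing two measurements to commute by asking the other player about both goes
back to Ito, Kobayashi, and Matsumoto~\cite{IKM}; see also Ji~\cite{Ji}.
Extracting a measurement from approximately linear observables by Fourier analysis
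is standard as well~\cite{GH,NV}. The usual tests have perfect completeness and
are thus sums of trivial inequalities, so they cannot be added to a nontrivial
facet as a summand. Our test is therefore failed a little by some optimal
classical strategies, and its analysis must lose nothing on them.

\subsection{Results}\label{sec:results}

Theorem~\ref{thm:main} shows that \TV\ is \RE-complete and thus undecidable.
Both answers hence occur for two parties, and no algorithm tells them apart.
Table~\ref{tab:overview} compares this with the earlier classifications.

\begin{table}[ht]
\centering\small
\caption{Which nontrivial tight Bell inequalities are violated?}
\label{tab:overview}
\medskip
\begin{tabular}{llll}
\toprule
Inequalities & Strategies & Answer & Source\\
\midrule
Two parties, correlators only & quantum & all & \cite{ECW}\\
Two parties & almost quantum & all & \cite{Ram}\\
Three or more parties & quantum & not all & \cite{GYNI}\\
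Two parties, two outcomes & quantum & \RE-complete & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

Corollary~\ref{cor:main} draws three conclusions. First, no principle with
enumerable consequences explains all facets without violation. This rules out
local orthogonality on any finite number of copies, all finite levels of the
semidefinite hierarchy, and any effective replacement for them. Second, the
tensor-product and commuting-operator models, which were separated
in~\cite{JNVWY}, disagree even on whether a facet of the local polytope can be
violated. Third, no computable function bounds the dimension needed to violate a
facet. For comparison, Coladangelo~\cite{Col} recently proved that the
\emph{maximal} violation of the tight inequality $I_{3322}$ requires infinite
dimension, but that inequality is violated by qubits already.

\section{Preprocessing the Halting Problem}\label{sec:pre}

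We first put the hard instances into the form of a graph. This translation of
games is well known; see, e.g., Man\v{c}inska, Roberson, and
Varvitsiotis~\cite{MRV}.

\begin{definition}
A \emph{choice graph} is a graph $H=(V,E)$ together with a partition of $V$ into
nonempty cliques $V_1,\ldots,V_m$. A \emph{solution of dimension $d\ge1$} is a
family of orthogonal projections $P_v$ on $\mathbb{C}^d$ with
$\sum_{v\in V_i}P_v=1$ for all $i$ and $P_uP_v=0$ for all $uv\in E$.
In the \emph{game} of $H$, the players receive indices $i$ and $i'$, answer with
vertices $u\in V_i$ and $v\in V_{i'}$, and lose if $uv\in E$. We call $H$
\emph{far} if every finite-dimensional tensor-product strategy loses with
probability at least $1/2$ on some pair $(i,i')$.
\end{definition}

We use $\textnormal{MIP}^*=\RE$ in its synchronous form. See~\cite{PSSTW} for the
description of perfect synchronous strategies by projections.

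\begin{theorem}[Ji et al.~\cite{JNVWY}]\label{thm:mip}
From a Turing machine, one can compute a two-player game, with the same question
set and answer set for both players, such that the following holds. If the machine
halts, there are projective measurements $\{P^i_a\}_a$ on some $\mathbb{C}^d$ with
$P^i_aP^{i'}_{a'}=0$ whenever $(i,i')$ is asked with positive probability and
$(a,a')$ loses on it. Otherwise, every finite-dimensional tensor-product strategy
wins with probability at most $1/2$.
\end{theorem}

\begin{lemma}\label{lem:graph}
From a Turing machine, one can compute a choice graph without a solution of
dimension $1$ that has a solution if the machine halts and is far otherwise.
\end{lemma}

\begin{proof}
Take the game of Theorem~\ref{thm:mip} and consider only question pairs of
positive probability. Let $V_i$ be a clique on all pairs $(i,a)$, except those for
which $(a,a)$ loses on $(i,i)$. Join distinct vertices $(i,a)$ and $(i',a')$ if
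$(a,a')$ loses on $(i,i')$. If the machine halts, the omitted pairs have $P^i_a=0$,
and the other projections form a solution. If it does not halt, the graph is far,
since every losing pair of answers is an edge. (If some $V_i$ is empty, the machine
does not halt, and we use two adjacent vertices as two parts instead.)

Finally, add a disjoint copy of the choice graph of the magic square~\cite{MP}.
Its six parts consist of the admissible assignments to the three rows and three
columns, and conflicting assignments are adjacent. It has a solution of dimension
$4$ but none of dimension $1$. Solutions combine by a tensor product, and a far
graph stays far.
\end{proof}

The remaining sections prove the following reduction.

\begin{theorem}\label{thm:reduction}
There is a polynomial-time algorithm that maps every choice graph $H$ without a
solution of dimension $1$ to a nontrivial tight Bell inequality $I_H$ for two
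parties with two outcomes and with the following properties.
\begin{enumerate}
\item If $H$ has a solution, then some quantum strategy violates $I_H$ by $4$.
\item If $H$ is far, then no quantum strategy violates $I_H$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
\TV\ is \RE-complete.
\end{theorem}

\begin{proof}
For each dimension, the existence of a violation is a sentence in the decidable
first-order theory of the reals. Trying all dimensions shows membership in \RE.
Lemma~\ref{lem:graph} and Theorem~\ref{thm:reduction} give a many-one reduction
from the halting problem.
\end{proof}

\begin{corollary}\label{cor:main}
The following hold for two parties with two outcomes.
\begin{enumerate}
\item Every recursively enumerable family of inequalities that are valid for all
quantum strategies misses, even up to scaling, infinitely many tight Bell
inequalities without quantum violation.
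\item Some tight Bell inequality is violated by a commuting-operator strategy but
by no tensor-product strategy.
\item There is no computable function $f$ such that every member of \TV\ of
description length $n$ is violated in local dimension at most $f(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If the first statement failed, the complement of \TV\ would be recursively
enumerable. If the third failed, \TV\ would be decidable via the theory of the
reals. For the second, we follow the argument of~\cite{FNT,JNVWY}. The
semidefinite hierarchy gives computable upper bounds that converge to the
commuting-operator value~\cite{NPA,DLTW}. We can thus enumerate the machines whose
inequality has a commuting-operator violation of less than $4$. None of them
halts, so the enumeration misses some nonhalting machine. Its inequality is as
required.
\end{proof}

The first statement applies to local orthogonality and to the semidefinite
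hierarchy because a fixed number of copies, or a fixed level, defines a
semialgebraic set, over which validity is decidable.

\section{The Inequality}\label{sec:construction}

Fix a choice graph $H$ with $N$ vertices. Let $R=C_1N^6$, and let $Q$ be the least
power of two with $Q\ge C_2RN^2$, where $C_1$ and $C_2$ are sufficiently large
absolute integer constants. The letter $C$ and the $O$-notation stand for positive
absolute constants that may change from line to line. They do not depend on $H$,
$C_1$, $C_2$, or any strategy.

\subsection{Words and Types}

Let $\Gamma$ be the additive group of the field with $Q$ elements. We use three
kinds of \emph{coordinates} $y$, each with a group $\Gamma_y$ of values. There are
$34$ \emph{base coordinates} with values in $\Gamma$, arranged in $17$
\emph{blocks} of two. There are three \emph{selectors}, and there is one
\emph{vertex coordinate} for each $v\in V$, all with values in
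$\mathbb{Z}_2=\{0,1\}$. A \emph{word} $\omega=(b,t,z)$ consists of a base $b$,
selector values $t_1,t_2,t_3$, and vertex values $z_v$.

Bob has a question $(y,\chi)$ for every coordinate $y$ and every nontrivial
character $\chi\colon\Gamma_y\to\{\pm1\}$. We put $B_{y,1}=1$ for the trivial
character. Bob \emph{plays the word} $\omega$ if he always answers
$\chi(\omega_y)$. A function of words is \emph{additive} if it is a sum of
functions of single coordinates. Such a function has a unique expansion
$\ell=\hat\ell_0+\sum_{y,\chi\ne1}\hat\ell(y,\chi)\chi(\omega_y)$, and we write
$\ell(B)=\hat\ell_0+\sum_{y,\chi\ne1}\hat\ell(y,\chi)B_{y,\chi}$. Every affine
function of behaviors therefore has a unique representation
\begin{equation}\label{eq:excess}
\sum_x\ip{A_x\ell_x(B)}-\ip{\alpha(B)}
\end{equation}
with additive $\ell_x$ and $\alpha$. We call Alice's questions $x$ \emph{rows}.
We will specify $\ell_x$ and $\alpha$, call \eqref{eq:excess} the \emph{excess},
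and let $I_H$ say that the excess is at most zero.

A block is \emph{split} if its two values differ. Let $k(\omega)$ be the number of
split blocks, and put
\[
q=\tfrac12(k-6)(k-7).
\]
Then $0\le q\le55$. (Products of two consecutive integers are the classical source
of facets of the cut polytope~\cite{DL}.) A word is \emph{quiet} if its three
selectors are not all equal. Let $\sigma=0$ on quiet words and $\sigma=1$ on all
others.

Let $\cK$ be the set of cliques of $H$ with at most two vertices, including the
empty one. Using $z_v^2=z_v$, we define integers $a_e$ by
\begin{equation}\label{eq:loss}
R\Bigl(\sum_{i=1}^m\Bigl(1-\sum_{v\in V_i}z_v\Bigr)^2+\sum_{uv\in E}z_uz_v\Bigr)-1
=\sum_{e\in\cK}a_e\prod_{v\in e}z_v,
\end{equation}
and we put $\Lambda_e=2\sigma a_e\prod_{v\in e}z_v$. Note that $|\cK|\le2N^2$,
$|a_e|\le3RN$, and $\sum_e|a_e|\le4RN^2$. The \emph{context} $X_e$ consists of the
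base coordinates, the selectors, and the vertices in $e$. It has at most $39$
coordinates.

A \emph{literal} is a nonconstant function $f\colon\Gamma_y\to\{\pm1\}$ of one
coordinate, where $1$ means true. On a base coordinate, we require that it takes
each value at least three times. A \emph{type} $\tau$ is a list of one to four
literals on distinct coordinates that involves at most two blocks and at most two
selectors. Define the additive function
\[
\mu_\tau=2\cdot(\text{number of true literals of }\tau)-1,
\]
let $s_\tau=\sgn\mu_\tau$, and let $\one_\tau$ indicate that all literals are
false. Then $|\mu_\tau|=\mu_\tau+2\cdot\one_\tau$. The \emph{variants} of $\tau$
arise by negating any subset of its literals. The sum of $|\mu_{\tau'}|$ over all
variants $\tau'$ is constant.

\subsection{Rows and Their Exceptions}

A \emph{codeword} is the vector $c\in\Gamma^{17}$ of the values that a polynomial
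of degree at most $6$ takes at $17$ fixed points. A base is \emph{close} to $c$ if
its $i$th block equals $(c_i,c_i)$ for at least $12$ indices $i$. Distinct
codewords agree in at most six positions, so a base is close to at most one
codeword. The codewords fall into $Q^6$ \emph{cosets} modulo the constant vectors.
Two distinct codewords of the same coset differ in every position.

A row $x$ is given by a type $\tau$, a \emph{level} $j\in\{2,4\}$, a set of $6-j$
\emph{free} blocks that includes the blocks involved in $\tau$, and an ordered pair
$(c,c')$ of distinct codewords from one coset, its \emph{addresses}. The
$r_j=22+2j$ base coordinates outside the free blocks are \emph{active}. Let
$n_c(\omega)$ be the number of active coordinates that carry the value $c_i$ of
their block $i$. We set
\[
\ell_x=K_j\mu_\tau+M_x,\qquad M_x=j\,(n_{c'}-n_c),\qquad K_j=jr_j-\tbinom{j+1}{2}.
\]
Thus $K_2=49$ and $K_4=110$, and $9K_2-4K_4=1$.

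Rows are always added in \emph{cycles}. A cycle of length $L$, with $2\le L\le Q$,
consists of $L$ rows with the same type, level, and free blocks, and with addresses
$(c^1,c^2),(c^2,c^3),\ldots,(c^L,c^1)$ for distinct codewords $c^1,\ldots,c^L$ of
one coset. Different cycles use different cosets. The functions $M_x$ of a cycle
sum to zero.

If Bob plays a word, then Alice's best answer to $x$ is $s_x=\sgn\ell_x$. We
regard $s_\tau$ as her default answer and let $E_x=\{s_x\ne s_\tau\}$ be the set of
\emph{exceptions} of $x$. Let $T_x$ be the set of quiet words in which all free
blocks are split and one of the following holds:
\[
\mu_\tau=1,\ \ n_c\ge r_j-1,\ \ n_{c'}=0,\qquad\text{or}\qquad
\mu_\tau=-1,\ \ n_{c'}\ge r_j-1,\ \ n_c=0.
\]

\begin{lemma}\label{lem:exceptions}
We have $1\le|\ell_x|\le C$. On $E_x$, we have $k\le5$ and $|\ell_x|\le q$, and the
base is close to an address of $x$. The sets $E_x$ are pairwise disjoint. Finally,
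$T_x\subseteq E_x$, and $|\ell_x|=q$ on $T_x$.
\end{lemma}

\begin{proof}
Since $\mu_\tau$ is odd, $\ell_x$ is odd for $j=2$ and congruent to $2$ modulo $4$
for $j=4$. If $\mu_\tau\ge3$, then $\ell_x\ge3K_j-jr_j>0$, which is no exception.
Let $\mu_\tau=1$ and $d=r_j-n_c$. Then
\[
\ell_x=-\tbinom{j+1}{2}+jd+jn_{c'}.
\]
If this is negative, then $d\le j/2$. At most $6-j+d\le5$ blocks then differ from
$(c_i,c_i)$, so the base is close to $c$ and $k\le6-j+d$. As $q$ decreases with
$k$ in this range,
\[
q\ge\tbinom{j-d+1}{2}=\tbinom{j+1}{2}-jd+\tbinom d2\ge|\ell_x|.
\]
On $T_x$, we have $d\le1$, $n_{c'}=0$, and $k=6-j+d$. Hence $\ell_x<0$, and both
inequalities are equalities. The case $\mu_\tau=-1$ is symmetric, with $c'$ in the
role of $c$.

A word in $E_x$ determines the codeword to which it is close and thus the cycle of
$x$. The value of $\mu_\tau$ tells whether this codeword is the first or the second
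address of $x$. This determines $x$.
\end{proof}

\subsection{Tests and Adjustments}

For every $e\in\cK$, we create a separate set $\cR_e$ of rows that depend only on
the context $X_e$. There are two kinds of them.

\paragraph{Test Rows.}
A \emph{test} is one of the following families of types. Here, $\chi$ and $\chi'$
range over the nontrivial characters and $\rho$ and $\rho'$ over $\{\pm1\}$.
\begin{description}
\item[Copy test,] one for each $y\in X_e$. It has the one-literal types
$\mu_\tau=\chi(\omega_y)$.
\item[Product test,] one for each base coordinate $y$. It has the one-literal types
$\mu_\tau=\frac12(\rho\chi+\rho'\chi'+\rho\rho'\chi\chi'-1)(\omega_y)$ with
$\chi\ne\chi'$. Such a literal is true on a quarter of $\Gamma$.
\item[Pair test,] one for each pair of distinct $y,y'\in X_e$. It has the
two-literal types $\mu_\tau=1+\rho\chi(\omega_y)+\rho'\chi'(\omega_{y'})$.
\end{description}
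The average of $|\mu_\tau|$ over a test $\cT$ is a constant $\kappa_\cT$, namely
$3/2$ for pair tests and $1$ otherwise. For every $\tau\in\cT$, we add
$\lceil Q^5/|\cT|\rceil$ cycles of level $2$ and length $Q$. Each test thus has
between $Q^6$ and $2Q^6$ rows.

\paragraph{Adjusting Rows.}
Let $\tau$ be a type, $w$ an integer, and $L=9|w|+2$. To \emph{adjust by
$w\one_\tau$}, we add two cycles for every variant of $\tau$, one of each level.
Their lengths are $L$, except that for $\tau$ itself the cycle of level $2$ has
length $L+9w$ and that of level $4$ has length $L-4w$. The sum of
$K_j|\mu_{\tau'}|$ over these $O(1+|w|)$ rows is a constant plus
\[
(9K_2-4K_4)\,w\,|\mu_\tau|=w\mu_\tau+2w\one_\tau.
\]

In $\cR_e$, we adjust by $-\Lambda_e$. This takes six terms $\pm a_e\one_\tau$,
because
\[
2\sigma=[t_1=t_2]+[t_1=t_3]-[t_2\ne t_3].
\]
In $\cR_\emptyset$, we also adjust by $-q$. If $\beta_i$ indicates that block $i$
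is split, then $q=\sum_{i<i'}\beta_i\beta_{i'}-6\sum_i\beta_i+21$. So $q$ is a
combination, with bounded integer coefficients, of $O(Q^4)$ indicators that each
fix the four values of two blocks. The indicator of one value is the difference
between the indicators of a four-element set and of a three-element set. Expanding
writes $q$ as a sum of $O(Q^4)$ terms $w\one_\tau$ with bounded $w$.

By the choice of $Q$, all cycles have length at most $Q$, and each $\cR_e$ has
$O(Q^4)$ adjusting rows. There are $O(N^2Q^5)$ cycles in total, so the $Q^6$ cosets
suffice. The whole construction takes polynomial time.

As the $M_x$ cancel within each cycle, the sum of $s_{\tau(x)}\ell_x$ over $\cR_e$
equals $\alpha_e-2\Lambda_e-2q\,[e=\emptyset]$. Here, $\alpha_e$ is a constant plus
the sum of the terms $w\mu_\tau$ from the adjustments. It is thus an additive
function on $X_e$ with $|\hat\alpha_e(y,\chi)|=O(Q^4)$. We put
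$\alpha=\sum_e\alpha_e$, which completes the definition of $I_H$. Taking the
exceptions into account, we obtain
\begin{equation}\label{eq:identity}
\sum_{x\in\cR_e}|\ell_x|-\alpha_e=2\Phi_e-2\Lambda_e-2q\,[e=\emptyset],
\qquad\text{where}\quad\Phi_e=\sum_{x\in\cR_e}|\ell_x|\,\one_{E_x}.
\end{equation}

\section{Tightness}\label{sec:tight}

The \emph{built-in words} are the quiet words with $k\in\{6,7\}$ and the words in
the sets $T_x$. In the corresponding \emph{built-in strategy}, Bob plays the word
and Alice gives her best answers. Alice thus follows all her defaults in the first
case, and she deviates on $x$ alone in the second. By Lemma~\ref{lem:exceptions}
and \eqref{eq:identity}, every built-in strategy has excess zero, whether or not
$H$ has a solution. We now show that these strategies determine the inequality.

\begin{lemma}\label{lem:span}
An additive function $\gamma$ that vanishes on $T_x$ is zero.
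\end{lemma}

\begin{proof}
Call an assignment of truth values to the literals of $\tau$ a \emph{pattern} if at
most one literal is true. Every pattern occurs in $T_x$. Indeed, the free blocks
can be split since each literal leaves three values to choose from, and some
selector carries no literal and can make the word quiet.

Write $\gamma=\sum_y\gamma_y(\omega_y)$. We compare words of $T_x$ that differ only
in the coordinate $y$.
If $y$ is active and lies in block $i$, then $\gamma_y(u)=\gamma_y(c_i)$ for
$u\ne c'_i$, and $\gamma_y(u)=\gamma_y(c'_i)$ for $u\ne c_i$. So $\gamma_y$ is
constant.
Next, let $y$ lie in a free block, and let $u$ and $u'$ be values on which the
literal on $y$, if there is one, agrees. Choose a pattern that admits them, and
give the other coordinate of the block an admissible value outside $\{u,u'\}$. This
shows $\gamma_y(u)=\gamma_y(u')$.
A vertex coordinate without a literal can be changed freely. So can a selector
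without a literal, provided that the other two selectors differ, which some pattern
allows.

Hence $\gamma$ is a constant plus a linear combination of the indicators of the
true literals. The pattern without a true literal shows that the constant is zero,
and the other patterns do the same for the coefficients.
\end{proof}

\begin{lemma}\label{lem:unique}
Every affine function of behaviors that vanishes on all built-in strategies is a
multiple of the excess.
\end{lemma}

The proof, given in Appendix~\ref{app:unique}, shows that the value of such a
function under Alice's default answers is a multiple of $q$ on the quiet words.
The words in $T_x$ then determine row $x$ by Lemma~\ref{lem:span}.

Once we know that $I_H$ is valid for all deterministic strategies,
Lemma~\ref{lem:unique} shows that it is tight. Validity also concerns strategies
in which Bob does not play a word, and we obtain it from the quantum analysis in
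the next section.

\section{Quantum Violations}\label{sec:quantum}

We begin with the easy direction.

\begin{lemma}\label{lem:complete}
If $H$ has a solution, then some quantum strategy has excess $4$.
\end{lemma}

\begin{proof}
Let $(P_v)$ be a solution of dimension $d$, and let $\psi$ be the standard
maximally entangled state. Bob plays a fixed base with $k=6$ and three equal
selectors, and he uses the observable $1-2P_v$ for the vertex $v$. The projections
within a context commute, so we may substitute them for the $z_v$ in
\eqref{eq:identity}. Alice uses the transpose of $\sgn\ell_x(B)$, which gives
$\ip{A_x\ell_x(B)}=\operatorname{tr}|\ell_x(B)|/d$. We have $q=\Phi_e=0$ and
$\sigma=1$, and \eqref{eq:loss} evaluates to $-1$. The excess is therefore $4$.
\end{proof}

For the converse, fix any quantum strategy. We measure how far Bob is from playing
a word on the context $X_e$ by how well Alice could guess that word. Let
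\begin{equation}\label{eq:eps}
\eps_e=\min_G\ \sum_{y\in X_e}\E_\chi\sum_g
\bigl\langle G_g\,(B_{y,\chi}-\chi(g_y))^2\bigr\rangle,
\end{equation}
where $G$ ranges over the POVMs on $\HA$ whose outcomes $g$ are words on $X_e$, and
$\chi$ is a uniformly random character of $\Gamma_y$. Fix a minimizer and denote
its outcome, \emph{Alice's guess}, by $g^e$ or just $g$. By Naimark's theorem, we
may take it to be projective after giving Alice an ancilla, one for each $e$. For
a function $w$, we write $w(g)$ also for the operator $\sum_gw(g)G_g$. The error
vectors
\[
\eta_{y,\chi}=(B_{y,\chi}-\chi(g_y))\psi\qquad\text{satisfy}\qquad
\sum_{y\in X_e}\E_\chi\|\eta_{y,\chi}\|^2=\eps_e.
\]

For an ordered set $X$ of coordinates and a character $\chi=(\chi_y)_{y\in X}$, let
$B_\chi$ be the product of the $B_{y,\chi_y}$ in this order. Put
$U_h=\E_\chi\chi(h)B_\chi$ for each word $h$ on $X$. By Parseval's identity, the
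operators $U_h^\dagger U_h$ form a POVM. We call its outcome \emph{Bob's guess}
on $X$. It does not depend on $e$.

\begin{lemma}\label{lem:guess}
For $X\subseteq X_e$, Bob's guess on $X$ differs from the restriction of $g^e$ to
$X$ with probability at most $39\eps_e$.
\end{lemma}

\begin{proof}
The probability is at most $\sum_{g,h}\|(U_h-[h=g|_X])G_g\psi\|^2$, which equals
$\E_\chi\|(B_\chi-\chi(g))\psi\|^2$ by Parseval's identity. Replacing the factors
of $B_\chi$ one at a time bounds the latter norm by
$\sum_{y\in X}\|\eta_{y,\chi_y}\|$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma says that the tests, stripped of their addresses, force Bob to play
a word. Its constant is independent of $Q$.

\begin{lemma}\label{lem:rigid}
Fix $e$. For each type $\tau$ in a test of $\cR_e$, let $A_\tau$ be a Hermitian
contraction on $\HA$, and put
$\Delta_\cT=\kappa_\cT-\E_{\tau\in\cT}\ip{A_\tau\mu_\tau(B)}$.
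Then $\Delta_\cT\ge0$ for every test $\cT$, and $\eps_e\le C\sum_\cT\Delta_\cT$.
\end{lemma}

We prove it in Appendix~\ref{app:rigid}. The main estimate is that neither the
addresses nor the adjustments can outweigh the tests.

\begin{lemma}\label{lem:context}
For every $e\in\cK$, we have
\[
\sum_{x\in\cR_e}\ip{A_x\ell_x(B)}-\ip{\alpha_e(B)}
\le\E\Bigl[\sum_{x\in\cR_e}|\ell_x(g^e)|-\alpha_e(g^e)\Bigr]-\frac{Q^6}{C}\,\eps_e.
\]
\end{lemma}

Applying Lemma~\ref{lem:rigid} to Alice's actual observables would not suffice,
because the built-in strategies lose a little in the tests. We therefore first
repair her strategy by letting her give the default answer whenever her guess
meets an address of the row. This affects only an $O(1/Q)$ fraction of the test
rows for each guess. The full proof is in Appendix~\ref{app:context}.

Let $B_v$ be Bob's observable for the vertex $v$, and let $P_v=(1-B_v)/2$.

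\begin{lemma}\label{lem:approx}
Suppose that the excess is positive. Then there are projections $Z_v$ on Alice's
extended space and a unit vector $\varphi$ such that the vectors
\[
(Z_v-P_v)\varphi,\qquad P_uP_v\varphi,\qquad\Bigl(1-\sum_{v\in V_i}P_v\Bigr)\varphi
\]
have norm at most $\theta=2/\sqrt R$ for all vertices $v$, all adjacent $u$ and
$v$, and all $i$, respectively.
\end{lemma}

\begin{proof}
Let $\eps=\sum_e\eps_e$. We first dispose of the exceptions. Let $\nu_e$ indicate
that the base is close to an address used in $\cR_e$. By
Lemma~\ref{lem:exceptions}, $\Phi_e\le q\nu_e$, and we have $\sum_e\nu_e\le1$. By
Lemma~\ref{lem:guess}, applied to the base coordinates, the bases of $g^e$ and
$g^\emptyset$ have distributions at total variation distance
$O(\eps_e+\eps_\emptyset)$. Hence
$\sum_e\E\Phi_e(g^e)\le\E q(g^\emptyset)+CN^2\eps$. Summing
Lemma~\ref{lem:context} over $e$ and using \eqref{eq:identity} gives
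\begin{equation}\label{eq:sum}
0<-2\sum_e\E\Lambda_e(g^e)+CN^2\eps-Q^6\eps/C.
\end{equation}

Let $S_1,S_2,S_3$ be Bob's observables for the selectors, and put
\[
\phi=\tfrac14(1+S_1S_2+S_1S_3+S_2S_3)\psi,\qquad p=\|\phi\|.
\]
Fix $e$. Write $z_e=\prod_{v\in e}z_v$, and let $P_e$ be the product of the $P_v$
with $v\in e$, in either order. Replacing Bob's observables by Alice's guesses one
at a time shows that $\phi$ is within $C\sqrt\eps$ of $\sigma(g^e)\psi$ and that
$P_e\phi$ is within $C\sqrt\eps$ of $(\sigma z_e)(g^e)\psi$. Since $\sigma$ and
$z_e$ are indicators, it follows that both $\re\ip{\phi,P_e\phi}$ and
$\|P_e\phi\|^2$ equal $\E(\sigma z_e)(g^e)$ up to $O(p\sqrt\eps+\eps)$. Put
\[
\mathrm{loss}=\sum_i\Bigl\|\Bigl(1-\sum_{v\in V_i}P_v\Bigr)\phi\Bigr\|^2
+\sum_{uv\in E}\max\bigl\{\|P_uP_v\phi\|^2,\|P_vP_u\phi\|^2\bigr\}.
\]
Expanding the squares and comparing with \eqref{eq:loss} term by term yields
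\[
\sum_e\E\Lambda_e(g^e)\ge2(R\cdot\mathrm{loss}-p^2)-CRN^2(p\sqrt\eps+\eps).
\]
We insert this into \eqref{eq:sum} and bound the term with $p\sqrt\eps$ by
$p^2+CR^2N^4\eps$. Because $Q\ge C_2RN^2$, we obtain
\[
4R\cdot\mathrm{loss}+Q^6\eps/C<5p^2.
\]
In particular, $p>0$. Let $\varphi=\phi/p$. The bound on the loss settles the
second and third kind of vectors. For the first, let $Z_v=z_v(g^{\{v\}})$. Both
$Z_v\phi$ and $P_v\phi$ are within $C\sqrt\eps$ of $(\sigma z_v)(g^{\{v\}})\psi$,
and $C\sqrt\eps/p=O(Q^{-3})$ is at most $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Suppose that a deterministic strategy has positive excess. Then the $P_v$ in
Lemma~\ref{lem:approx} are scalars in $\{0,1\}$. Since $\theta<1$, they form a
solution of dimension $1$, contrary to our assumption. So $I_H$ is valid, and it is
tight by Lemma~\ref{lem:unique}. It is nontrivial because it involves more than one
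question of Alice. Lemma~\ref{lem:complete} gives the first property.

For the second, suppose that a quantum strategy violates $I_H$. We use
Lemma~\ref{lem:approx} to play the game of $H$ with the state $\varphi$. On
question $i$, with $V_i=\{v_1,v_2,\ldots\}$, Bob measures
$P_{v_1},P_{v_2},\ldots$ in turn and answers with the first vertex that yields $1$.
If there is none, he fails and answers arbitrarily. Alice does the same with the
$Z_v$.

Let $W_n=(1-P_{v_n})\cdots(1-P_{v_1})$. By induction, $W_n\varphi$ is within
$n^2\theta$ of $(1-P_{v_1}-\dots-P_{v_n})\varphi$, since step $n$ discards $n-1$
vectors $P_{v_n}P_{v_l}\varphi$. Write $\approx$ for equality up to $O(N^2\theta)$
in norm. Bob's Kraus operators $Y_{v_n}=P_{v_n}W_{n-1}$ thus satisfy
$Y_v\varphi\approx P_v\varphi$, and he fails with probability $O(N^4\theta^2)$.
On Alice's side, $\|Z_uZ_v\varphi\|\le3\theta$ for $uv\in E$ and
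$\|(1-\sum_{v\in V_i}Z_v)\varphi\|\le(N+1)\theta$. So the same bound holds for her
failure, and her Kraus operators satisfy
$Y'_u\varphi\approx Z_u\varphi\approx P_u\varphi$. For $uv\in E$, we get
\[
Y'_uY_v\varphi\approx Y'_uP_v\varphi=P_vY'_u\varphi\approx P_vP_u\varphi\approx0.
\]
On every pair of questions, the players therefore lose with probability
$O(N^6\theta^2)=O(1/C_1)$, which is less than $1/2$. Hence $H$ is not far.
\end{proof}

\section{Conclusion and Future Research}

We have shown that the tight Bell inequalities with a quantum violation cannot be
classified effectively, even for two parties with two outcomes. Tightness turns out
to be compatible with the full hardness of entangled games, since its certificate
can be built in by local deviations that never touch the encoded instance.

Marginal terms are necessary for this when there are two parties~\cite{ECW}. We do
not know whether the problem is undecidable for correlation inequalities with three
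parties. Our inequalities are also very large, and we have made no attempt to
optimize them. It would be interesting to know how many questions a tight
inequality needs before it can have a quantum violation without having one by
qubits.

\appendix

\section{Full Proof of Lemma~\ref{lem:unique}}\label{app:unique}

A function of blocks is \emph{quadratic} if it is a sum of functions that each
depend on at most two blocks.

\begin{lemma}\label{lem:layers}
Let $f$ be a quadratic function of $n\ge4$ blocks, and let $1\le a\le n-2$. If $f$
vanishes whenever the number $k$ of split blocks is $a$ or $a+1$, then $f$ is a
multiple of $(k-a)(k-a-1)$.
\end{lemma}

\begin{proof}
Choose one unsplit and one split state for every block. On the resulting cube,
$f=f_0+\sum_if_i\beta_i+\sum_{i<i'}f_{ii'}\beta_i\beta_{i'}$. For every $i$ and
every set $S$ of $a$ other blocks, we have $f_i+\sum_{i'\in S}f_{ii'}=0$.
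Exchanging one element of $S$ shows that $f_{ii'}$ does not depend on $i'$. So all
$f_{ii'}$ have a common value $\lambda$, all $f_i$ equal $-a\lambda$, and
$f=\frac\lambda2(k-a)(k-a-1)$ on the cube. Now $\lambda=f_{12}$ depends only on the
states chosen for blocks $1$ and $2$, while $\lambda=f_{34}$ depends only on those
chosen for blocks $3$ and $4$. Hence $\lambda$ is the same for all cubes, and the
cubes cover all points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Write the given function as $\sum_x\ip{A_x\gamma_x(B)}-\ip{\gamma_0(B)}$, and put
$h=\gamma_0-\sum_xs_{\tau(x)}\gamma_x$. The assumption says that
\begin{equation}\label{eq:h}
h=0\ \text{ on quiet words with }k\in\{6,7\},\qquad
h=-2s_{\tau(x)}\gamma_x\ \text{ on }T_x.
\end{equation}
Fix quiet selector values $t$ and any vertex values $z$. As a function of the base,
$h$ is a sum of \emph{terms}, each of which is a function of at most two blocks
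times a function of one coordinate.

\medskip\noindent\textbf{Step 1: The function $h$ does not distinguish between
split states.}
Let $o$ and $o'$ be split states of block $i$ that differ in one coordinate. The
difference $h(o,\cdot)-h(o',\cdot)$ is a quadratic function of the other $16$
blocks. By \eqref{eq:h}, it vanishes if five or six of them are split. By
Lemma~\ref{lem:layers}, it equals $\lambda\,q(o,\cdot)$ for some $\lambda$.

Take a row $x$ from the copy test of the other coordinate of block $i$. Its literal
has the same value $\rho$ on $o$ and $o'$. We can fill in the other blocks so that
both words lie in $T_x$, once with $q=3$ and once with $q=1$. By \eqref{eq:h}, the
difference of $h$ is $-2\rho$ times that of $\gamma_x$. As $\gamma_x$ is additive,
this number is the same both times. Thus $3\lambda=\lambda$ and $\lambda=0$. Any
two split states are connected by such changes, which proves the claim.

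\medskip\noindent\textbf{Step 2: The function $h$ is quadratic.}
For distinct $u,u',u''\in\Gamma$, consider the following operation on one block:
\[
\partial f=f(u,u)-f(u,u'')-f(u',u)+f(u',u'').
\]
It annihilates every function that depends on at most one coordinate of the block.
Of any three blocks, each term of $h$ sees one through at most one coordinate.
Applying such operations to three distinct blocks therefore annihilates $h$. By
Step~1, $\partial$ acts on $h$ as the difference between the state $(u,u)$ and a
fixed split state $o$. So all mixed differences of $h$ in three blocks, taken
relative to $o$, vanish. Expanding $h$ in mixed differences around
$(o,\ldots,o)$ shows that $h$ is quadratic.

\medskip\noindent\textbf{Step 3: The conclusion.}
Lemma~\ref{lem:layers} now gives $h(b,t,z)=\lambda(t,z)\,q(b)$ for quiet $t$. Take
a row $x$ from the copy test of a base coordinate. Choose bases $b$ and $b'$ with
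$q(b)=3$ and $q(b')=1$ that make its literal true and that occur in $T_x$. They
occur there with all quiet $t$ and all $z$, so
\[
2\lambda(t,z)=h(b,t,z)-h(b',t,z)=-2\bigl(\gamma_x(b,t,z)-\gamma_x(b',t,z)\bigr).
\]
The right-hand side does not depend on $(t,z)$. Hence $\lambda$ is constant.

For the excess itself, $h=2q$ on quiet words. After subtracting $\lambda/2$ times
the excess, we may thus assume that $h=0$ on quiet words. By \eqref{eq:h} and
Lemma~\ref{lem:span}, every $\gamma_x$ is zero. Then $\gamma_0=h$ vanishes on the
sets $T_x$ and is zero as well.
\end{proof}

\section{Full Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

We may assume that the $A_\tau$ are involutions. Indeed, a Hermitian contraction
$A$ is the upper left corner of the involution
$\bigl(\begin{smallmatrix}A&\sqrt{1-A^2}\\ \sqrt{1-A^2}&-A\end{smallmatrix}\bigr)$,
and a POVM on the doubled space compresses to one on $\HA$ with the same value in
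\eqref{eq:eps}.

\paragraph{The Three Tests.}
In a copy test or product test, we have $\E_\tau\mu_\tau(B)^2=1$. For the product
test, this follows by averaging over the two signs. Therefore,
\begin{equation}\label{eq:square}
2\Delta_\cT=\E_\tau\|(A_\tau-\mu_\tau(B))\psi\|^2.
\end{equation}
In a pair test, let $F=B_{y,\chi}$ and $F'=B_{y',\chi'}$. The operators
$Y=|F+F'|$ and $Y'=|F-F'|$ commute and satisfy $Y^2+Y'^2=4$ and
$Y^2Y'^2=[F,F']^\dagger[F,F']$. For reals $a\ge a'\ge0$ with $a^2+a'^2=4$, we have
\[
\max\{1,a\}+\max\{1,a'\}\le3-a^2a'^2/25.
\]
This follows from $a\le2-a'^2/4$ if $a'\le1$, and from $a+a'\le2\sqrt2$ otherwise.
Consequently,
\begin{align}
\E_{\rho,\rho'}\ip{A_\tau\mu_\tau(B)}
&\le\E_{\rho,\rho'}\ip{|1+\rho F+\rho'F'|}\notag\\
&=\tfrac12\ip{\max\{1,Y\}+\max\{1,Y'\}}
\le\tfrac32-\tfrac1{50}\|[F,F']\psi\|^2.\label{eq:pair}
\end{align}
Thus all $\Delta_\cT$ are nonnegative. Let $\Delta$ be their sum.

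\paragraph{Approximate Relations.}
For vectors that depend on uniformly random characters, write $\approx$ if their
expected squared distance is $O(\Delta)$. Let $A_{y,\chi}$ be the observable from
the copy test, with $A_{y,1}=1$. By \eqref{eq:square} and \eqref{eq:pair},
\[
B_{y,\chi}\psi\approx A_{y,\chi}\psi,\qquad\qquad
[B_{y,\chi},B_{y',\chi'}]\psi\approx0\quad\text{for }y\ne y'.
\]
The first relation lets us replace a product of boundedly many of Bob's
observables, applied to $\psi$, by the reversed product of Alice's. Alice's
operators commute with Bob's. So if $Y$ is an operator of Bob with $\|Y\|\le C$ and
$Y\psi\approx0$, then $WYW'\psi\approx0$ for all such products $W$ and $W'$.

We claim that $B_{y,\chi}B_{y,\chi'}\psi\approx B_{y,\chi\chi'}\psi$. This holds
exactly unless $\chi$ and $\chi'$ are distinct and nontrivial, in which case $y$ is
a base coordinate. Write $F$, $F'$, and $F''$ for the observables of $\chi$,
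$\chi'$, and $\chi\chi'$. For the corresponding types of the product test,
\eqref{eq:square} gives
$(1-\mu_\tau(B)^2)\psi=(A_\tau+\mu_\tau(B))(A_\tau-\mu_\tau(B))\psi\approx0$.
With $\{\cdot,\cdot\}$ denoting the anticommutator, we have
\[
4\mu_\tau(B)^2-4=\rho\underbrace{(\{F',F''\}-2F)}_{Y_1}
+\rho'(\{F,F''\}-2F')+\rho\rho'\underbrace{(\{F,F'\}-2F'')}_{Y_2}.
\]
Averaging over the signs shows $Y_1\psi\approx0$ and $Y_2\psi\approx0$. Since $F'$
commutes with $\{F',F''\}$, we have $2[F,F']=F'Y_1-Y_1F'$ and thus
$[F,F']\psi\approx0$. The claim follows from $2(FF'-F'')=Y_2+[F,F']$.

\paragraph{The Measurement.}
For a character $\chi=(\chi_y)_{y\in X_e}$, let $A_\chi$ be the product of the
$A_{y,\chi_y}$ in the order opposite to that in $B_\chi$. Then
$A_\chi\psi\approx B_\chi\psi$. Let $\xi$ be a random character of $\Gamma_y$,
viewed also as a character of words. Moving $B_{y,\xi}$ to its place and applying
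the claim yields
\[
B_{y,\xi}A_\chi\psi\approx B_{y,\xi}B_\chi\psi\approx B_{\chi\xi}\psi
\approx A_{\chi\xi}\psi.
\]
Put $\Theta_g=\E_\chi\chi(g)A_\chi$. By Parseval's identity, the operators
$\Theta_g^\dagger\Theta_g$ form a POVM, and its value in \eqref{eq:eps} is
\[
\sum_y\E_\xi\sum_g\|(B_{y,\xi}-\xi(g_y))\Theta_g\psi\|^2
=\sum_y\E_{\xi,\chi}\|B_{y,\xi}A_\chi\psi-A_{\chi\xi}\psi\|^2=O(\Delta).
\]
This proves the lemma.\qed

\section{Full Proof of Lemma~\ref{lem:context}}\label{app:context}

Fix $e$ and write $\eps=\eps_e$. Let $g$ be Alice's guess, and let $g'$ be Bob's
guess on $X_e$, made projective by an ancilla on his side. Functions of $g$ commute
with Bob's observables, functions of $g'$ commute with Alice's, and the two kinds
commute with each other. For additive $\ell$, put
\[
\eta_\ell=(\ell(B)-\ell(g))\psi=\sum_{y,\chi\ne1}\hat\ell(y,\chi)\,\eta_{y,\chi}.
\]
We have $\sum_{y,\chi}\|\eta_{y,\chi}\|^2\le Q\eps$, and $\Pr[g\ne g']\le39\eps$ by
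Lemma~\ref{lem:guess}.

\subsection{Two Estimates}

Both estimates are quadratic in the error vectors. First, every real function $w$
satisfies
\begin{equation}\label{eq:first}
|\ip{w(g)\psi,\eta_{y,\chi}}|\le\tfrac12\bigl\||w(g)|^{1/2}\eta_{y,\chi}\bigr\|^2.
\end{equation}
Indeed, $U=\chi(g_y)B_{y,\chi}$ is an involution that commutes with all functions
of $g$. We have $\eta_{y,\chi}=-\chi(g_y)(1-U)\psi$ and $1-U=\frac12(1-U)^2\ge0$.

Second, let $\ell$ be additive with $1\le|\ell|\le C$, let $s=\sgn\ell$, and let
$A$ be a Hermitian involution of Alice. For an indicator function $d$, put
$\phi=d(g)\psi$ and $\delta=(A-s(g))\phi$. Then
\begin{equation}\label{eq:second}
\ip{\phi,(A-s(g))\ell(B)\phi}
\le-\tfrac14\|\delta\|^2+2\|d(g)\eta_\ell\|^2+C\Pr[g\ne g',\,d(g)=1].
\end{equation}
To see this, write $\ell(B)\phi=s(g)|\ell(g')|\phi+\zeta$ with
$\zeta=d(g)\eta_\ell+s(g)(|\ell(g)|-|\ell(g')|)\phi$. The operator $|\ell(g')|$
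commutes with the involutions $A$ and $s(g)$. The left-hand side of
\eqref{eq:second} therefore equals
\[
\re\ip{\delta,\ell(B)\phi}=-\tfrac12\ip{\delta,|\ell(g')|\delta}+\re\ip{\delta,\zeta}
\le-\tfrac14\|\delta\|^2+\|\zeta\|^2,
\]
and \eqref{eq:second} follows.

\subsection{The Adjusting Rows}

For every row, Parseval's identity gives $\sum_{y,\chi}\hat\ell_x(y,\chi)^2\le C$
and hence $\|\eta_{\ell_x}\|^2\le CQ\eps$. Using \eqref{eq:second} with $d=1$ and
then \eqref{eq:first}, we get
\[
\ip{A_x\ell_x(B)}\le\ip{s_x(g)\ell_x(B)}+CQ\eps\le\E|\ell_x(g)|+CQ\eps.
\]
The $O(Q^4)$ adjusting rows thus contribute an error of $O(Q^5\eps)$. By
\eqref{eq:first}, we also have $|\ip{\alpha_e(B)}-\E\alpha_e(g)|=O(Q^5\eps)$. It
remains to prove
\begin{equation}\label{eq:goal}
\sum_x\ip{A_x\ell_x(B)}\le\E\sum_x|\ell_x(g)|-Q^6\eps/C,
\end{equation}
where from now on $x$ ranges over the test rows of $\cR_e$ and $\tau=\tau(x)$.

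\subsection{Repairing One Test Row}

Let $d_x$ indicate that $n_c+n_{c'}>0$ for the addresses of $x$. Where $d_x=0$, we
have $M_x=0$ and $s_x=s_\tau$. Put
\[
\psi_1=d_x(g)\psi,\qquad\psi_0=\psi-\psi_1,\qquad
\delta_x=(A_x-s_x(g))\psi_0,\qquad\delta'_x=(A_x-s_x(g))\psi_1.
\]
The \emph{repaired} observable is the Hermitian contraction
\[
A'_x=(1-d_x(g))\,A_x\,(1-d_x(g))+d_x(g)s_\tau(g).
\]
With $Y_x=\ip{\psi_0,(A_x-s_\tau(g))\mu_\tau(B)\psi_0}$, it satisfies
\begin{equation}\label{eq:repair}
\ip{A'_x\mu_\tau(B)}=\ip{s_\tau(g)\mu_\tau(B)}+Y_x.
\end{equation}
We bound the effect of the repair in terms of
\[
\lambda_x=\|\eta_{M_x}\|^2+\|d_x(g)\eta_{\mu_\tau}\|^2
+\Pr[g\ne g',\ d_x(g)+d_x(g')>0].
\]
Note that $\|d_x(g)\eta_{\ell_x}\|^2\le C\lambda_x$. We claim that
\begin{equation}\label{eq:row}
\ip{(A_x-s_x(g))\ell_x(B)}\le49\,Y_x+C\sqrt{\lambda_x}\,\|\delta_x\|+C\lambda_x.
\end{equation}
Expand the left-hand side along $\psi=\psi_0+\psi_1$. This gives three parts.
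\begin{enumerate}
\item The part with $\psi_0$ on both sides is
$49\,Y_x+\re\ip{\delta_x,M_x(B)\psi_0}$. Here,
$M_x(B)\psi_0=(1-d_x(g))\eta_{M_x}$ has norm at most $\sqrt{\lambda_x}$.
\item The part with $\psi_1$ on both sides is at most
$-\frac14\|\delta'_x\|^2+C\lambda_x$ by \eqref{eq:second}.
\item The mixed part is $2\re\ip{\delta_x,\ell_x(B)\psi_1}$. Let $w=d_x\ell_x$. Then
\[
\ell_x(B)\psi_1=w(g')\psi_1+d_x(g)\eta_{\ell_x}+(w(g)-w(g'))\psi_1,
\]
and the last two summands have norm $O(\sqrt{\lambda_x})$. As $w(g')$ commutes with
$A_x-s_x(g)$, we have $\ip{\delta_x,w(g')\psi_1}=\ip{w(g')\psi_0,\delta'_x}$.
Moreover, $\|w(g')\psi_0\|^2\le C\Pr[d_x(g)=0,\,d_x(g')=1]\le C\lambda_x$. So the
mixed part is at most $C\sqrt{\lambda_x}\,(\|\delta_x\|+\|\delta'_x\|)$.
\end{enumerate}
Since $C\sqrt{\lambda_x}\,\|\delta'_x\|-\frac14\|\delta'_x\|^2=O(\lambda_x)$ from
above, the three bounds add up to \eqref{eq:row}.

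\subsection{Summing Over the Test Rows}

Let $\kappa=49\sum_x|\mu_\tau|$, which is a constant, and let
\[
S=\kappa-49\sum_x\ip{A'_x\mu_\tau(B)}
\]
be the total loss of the repaired strategy. Average the $A'_x$ over the rows of
each type, compress the averages to $\HA$, and apply Lemma~\ref{lem:rigid}. Since
every test has at least $Q^6$ rows,
\begin{equation}\label{eq:slack}
S\ge Q^6\eps/C.
\end{equation}

The function $\mu_\tau$ of a test type involves at most three nontrivial
characters, with coefficients of absolute value at most $1$. In a random type of a
test, each of them is uniformly distributed over the nontrivial characters of its
coordinate. Together with \eqref{eq:first}, this gives
\begin{equation}\label{eq:average}
\sum_x\|\eta_{\mu_\tau}\|^2\le CQ^6\eps,\qquad
49\sum_x\ip{s_\tau(g)\mu_\tau(B)}\le\kappa+CQ^6\eps.
\end{equation}
Applying \eqref{eq:second} with $\ell=\mu_\tau$ and $d=1-d_x$ shows
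$Y_x\le-\frac14\|\delta_x\|^2+2\|\eta_{\mu_\tau}\|^2+C\eps$. By \eqref{eq:repair}
and \eqref{eq:average}, we get $S\ge\sum_x\|\delta_x\|^2-CQ^6\eps$. Hence, by
\eqref{eq:slack},
\begin{equation}\label{eq:delta}
\sum_x\|\delta_x\|^2\le CS.
\end{equation}

Now consider one cycle of test rows. It runs through a whole coset, so in each
block every value occurs once in a first address and once in a second address.
Every word thus has $d_x=1$ for at most $52$ rows of the cycle. Furthermore, the
indicator of $\omega_y=u$ has the error vector $\E_\chi\chi(u)\eta_{y,\chi}$. By
Parseval's identity, the squared norms of these vectors sum over $u$ to
$\E_\chi\|\eta_{y,\chi}\|^2$. The sum of $\lambda_x$ over the cycle is therefore
$O(\eps+\|\eta_{\mu_\tau}\|^2)$. There are $O(Q^5)$ cycles of $Q$ rows each, so
\eqref{eq:average} and \eqref{eq:slack} yield
\begin{equation}\label{eq:lambda}
\sum_x\lambda_x\le CQ^5\eps\le CS/Q.
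\end{equation}

Finally, we evaluate the terms $\ip{s_x(g)\ell_x(B)}$. The $M_x$ cancel within each
cycle, and $s_x-s_\tau=2s_x\one_{E_x}$. Therefore,
\begin{align}
\sum_x\ip{s_x(g)\ell_x(B)}
&=49\sum_x\ip{s_\tau(g)\mu_\tau(B)}+2\sum_x\ip{(s_x\one_{E_x})(g)\,\ell_x(B)}\notag\\
&\le49\sum_x\ip{s_\tau(g)\mu_\tau(B)}+2\,\E\sum_x(|\ell_x|\one_{E_x})(g)+CQ\eps.
\label{eq:honest}
\end{align}
The inequality uses \eqref{eq:first}, the bound $|\hat\ell_x(y,\chi)|\le C$, and
the disjointness of the sets $E_x$.

We add \eqref{eq:row}, summed over $x$, to \eqref{eq:honest}. Using
\eqref{eq:repair} and $\sum_x|\ell_x|=\kappa+2\sum_x|\ell_x|\one_{E_x}$, we obtain
\[
\sum_x\ip{A_x\ell_x(B)}\le\E\sum_x|\ell_x(g)|-S
+C\sum_x\bigl(\sqrt{\lambda_x}\,\|\delta_x\|+\lambda_x\bigr)+CQ\eps.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:slack}, \eqref{eq:delta}, and
\eqref{eq:lambda}, the last two terms are $O(S/\sqrt Q)$ and thus at most $S/2$.
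Now \eqref{eq:goal} follows from \eqref{eq:slack}. For large $Q$, its last term
absorbs the error $O(Q^5\eps)$ of the adjusting rows and of $\alpha_e$. This proves
the lemma.\qed

\end{document}
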